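\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\half}{\tfrac12}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Exact stability conditions for the Moreau--Jean and nonsmooth generalized-$\alpha$ schemes in elastodynamics with contact and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameters for which the Moreau--Jean scheme and the nonsmooth generalized-$\alpha$ scheme keep the energy bounded in linear elastodynamics with unilateral contact, whatever the time step. For the Moreau--Jean scheme the condition is $\theta\ge1/2$, independently of the coefficients of restitution. For the generalized-$\alpha$ scheme we give necessary and sufficient conditions without damping, with classical damping and with arbitrary damping. With classical damping, the Chung--Hulbert parameters dissipate an explicit algorithmic energy for every $\rho_\infty\in[0,1]$. With arbitrary damping, unconditional stability fails for every $\rho_\infty<1$, already for two degrees of freedom and one contact. A small time step restores stability when all coefficients of restitution are less than one, but it need not do so for elastic impacts. Finally, one extra term in the position update gives a scheme that is unchanged in the absence of contact and unconditionally stable for every damping matrix.
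\end{abstract}

\noindent\textbf{Keywords:} contact dynamics, impact, time integration, generalized-$\alpha$ scheme, non-proportional damping, unconditional stability.

\section{Introduction and motivations}

The Moreau--Jean scheme \cite{Moreau,Jean} and the nonsmooth generalized-$\alpha$ scheme of Chen, Acary, Virlez and Br\"uls \cite{Chen} represent contact by impulses and impose Newton's impact law on the velocities. The second scheme integrates the other forces by the method of Chung and Hulbert \cite{CH}, which contains the Newmark and Hilber--Hughes--Taylor (HHT) methods \cite{HHT,Hughes}. Without contact, these integrators are unconditionally stable on well-known sets of parameters. We ask whether this property survives the addition of contact.

The reference results are due to Acary \cite{Acary}. He proved that the Moreau--Jean scheme dissipates the mechanical energy if $1/2\le\theta\le1/(1+\bar e)$, where $\bar e$ is the largest coefficient of restitution. For the Krenk--H{\o}gsberg (KH) variant of the generalized-$\alpha$ scheme, he bounded the variation of an algorithmic energy by the discrete works of the load and of the damping, under the conditions
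\begin{equation}\label{eq:old}
2\beta\ge\gamma\ge\half,\qquad 0\le\alpha_f-\alpha_m\le\gamma-\half\le\half-\alpha_m .
\end{equation}
He obtained similar inequalities for the Newmark and HHT schemes. Two questions remained. First, his balance for the Chung--Hulbert scheme is conclusive only without damping and for a constant load, and stability in the general case was left as an expectation. Second, the discrete work of the damping, $-(q_{k+1}-q_k)^\top Cv_{k+\gamma}$, has no sign. The inequalities therefore do not by themselves bound the energy of a damped structure.

Later work has added constraints on the positions \cite{BAC} and friction \cite{Capo} to the generalized-$\alpha$ scheme, and has extended the energy analysis of the Moreau--Jean scheme to friction with Fr\'emond's law \cite{ACC}. A semi-explicit Newmark version is studied in \cite{GAAM}, and stability with Nitsche's treatment of contact in \cite{CHP}. To our knowledge, the two questions above have not been answered.

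Several of our tools are borrowed. Algorithmic energies with modified mass and stiffness matrices are classical for the Newmark method \cite{Hughes,Krenk}; see \cite{EBB} for the smooth generalized-$\alpha$ method. The use of first-order filters is due to Krenk and H{\o}gsberg \cite{KH,Krenk}, and the sign of the discrete contact work comes from \cite{Acary}. The link between dissipation and positive real transfer functions is standard in control theory \cite{BLME}, and it is applied to time integrators in \cite{LM}. Our analysis rests on a filter whose time constant is a matrix, and on two constructions of growing solutions that satisfy the unilateral conditions exactly. The results are the following.
\begin{itemize}
\item The Moreau--Jean scheme is unconditionally stable if and only if $\theta\ge1/2$ (Proposition~\ref{prop:MJ}).
\item The exact region of unconditional stability of the nonsmooth generalized-$\alpha$ scheme is found for undamped, classically damped and arbitrarily damped structures (Theorem~\ref{thm:main}). In the last case the region lies in the set $2\beta=\gamma$, which excludes all schemes that damp the highest frequencies. The KH scheme is classified in the same way (Proposition~\ref{prop:KH}).
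\item For the usual dissipative parameters and any given structure, a small time step ensures stability if $\bar e<1$. For $\bar e=1$, no restriction on the time step that is independent of the constraints can replace classical damping (Theorem~\ref{thm:step}).
\item A corrected scheme is unconditionally stable for every damping matrix and every $\rho_\infty\in[0,1]$ (Theorem~\ref{thm:fix}).
\end{itemize}

Sections~\ref{sec:model} and~\ref{sec:schemes} describe the model and the schemes. Section~\ref{sec:MJ} treats the Moreau--Jean scheme, Section~\ref{sec:alpha} the generalized-$\alpha$ family and Section~\ref{sec:fix} the corrected scheme. Section~\ref{sec:concl} concludes. Three longer proofs are placed in the appendices.

\paragraph{Notation}
We write $\|u\|_S^2=u^\top Su$ for a symmetric positive semi-definite matrix $S$. A scalar added to a matrix stands for that multiple of the identity. For a sequence $u=(u_k)_{k\ge0}$ we set
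\[
u_{k+\theta}=(1-\theta)u_k+\theta u_{k+1},\qquad (\delta u)_k=u_{k+1}-u_k,\qquad(\mu u)_k=u_{k+1/2}.
\]
The operators $\delta$ and $\mu$ commute, and
\begin{equation}\label{eq:leibniz}
\delta(u^\top y)=(\delta u)^\top\mu y+(\mu u)^\top\delta y .
\end{equation}
An identity written without indices holds at every step $k\ge0$. In such identities the impulsive quantities $w$ and $P$ stand for $w_{k+1}$ and $P_{k+1}$.

\section{Nonsmooth mechanical systems with unilateral contact}\label{sec:model}

A \emph{structure} is a triple $(M,C,K)$ of symmetric $n\times n$ matrices, with $M$ positive definite and $C,K$ positive semi-definite. Its damping is \emph{classical} if
\[
CM^{-1}K=KM^{-1}C,
\]
see \cite{Caughey}. Rayleigh damping and modal damping are classical, whereas a localized dashpot generally is not. The \emph{constraints} are $G^\top q+d\ge0$, where $G\in\R^{n\times m}$ and $d\in\R^m$, and each has a coefficient of restitution $e^\alpha\in[0,1]$. We put $\bar e=\max_\alpha e^\alpha$. Nothing is assumed on the rank of $G$. The motion satisfies
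\[
M\,\mathrm dv+(Kq+Cv)\,\mathrm dt=F\,\mathrm dt+G\,\mathrm dI,\qquad \dot q=v,\qquad U=G^\top v .
\]
The measure $\mathrm dI^\alpha$ vanishes while contact $\alpha$ is open, and $0\le U^{\alpha,+}+e^\alpha U^{\alpha,-}\perp \mathrm dI^\alpha\ge0$ while it is closed. When $F=0$, the mechanical energy
\[
\E=\half\|v\|_M^2+\half\|q\|_K^2
\]
does not increase.

\section{Background on the time-integration methods}\label{sec:schemes}

\subsection{The schemes}

We use the schemes as they are formulated in \cite{Acary}, with a constant step $h$. They share the index set
\[
\mathcal I_1=\{\alpha:\ (G^\top(q_k+hv_k)+d)^\alpha\le0\ \text{ and }\ U_k^\alpha\le0\}
\]
and the contact law
\begin{equation}\label{eq:law}
0\le U^\alpha_{k+1}+e^\alpha U^\alpha_k\perp P^\alpha_{k+1}\ge0\quad(\alpha\in\mathcal I_1),\qquad P^\alpha_{k+1}=0\quad(\alpha\notin\mathcal I_1).
\end{equation}
We write $w_{k+1}=M^{-1}GP_{k+1}$. The Moreau--Jean scheme, with $\theta\in[0,1]$, is
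\begin{equation}\label{eq:MJ}
M(v_{k+1}-v_k)+hKq_{k+\theta}+hCv_{k+\theta}=hF_{k+\theta}+GP_{k+1},\qquad q_{k+1}=q_k+hv_{k+\theta}.
\end{equation}
With $f_k=M^{-1}(F_k-Kq_k-Cv_k)$, the nonsmooth generalized-$\alpha$ scheme is
\begin{subequations}\label{eq:GA}
\begin{align}
&(1-\alpha_m)a_{k+1}+\alpha_ma_k=(1-\alpha_f)f_{k+1}+\alpha_ff_k,\label{eq:GAa}\\
&v_{k+1}=v_k+h(1-\gamma)a_k+h\gamma a_{k+1}+w_{k+1},\\
&q_{k+1}=q_k+hv_k+h^2(\half-\beta)a_k+h^2\beta a_{k+1}+\tfrac h2w_{k+1}.\label{eq:GAq}
\end{align}
\end{subequations}
In the KH scheme, the part $M^{-1}(F-Cv)$ of $f$ is weighted in \eqref{eq:GAa} by $\alpha_m$ instead of $\alpha_f$.

Throughout, we assume that $\alpha_m\le1/2$, $\alpha_f<1$ and $\beta,\gamma\ge0$. The first condition is zero-stability: without it, $a_k$ can grow exponentially for a free particle. The others make the step without contact solvable. We use the parameters
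\begin{gather*}
\tau=\gamma-\half,\qquad b=\beta-\tfrac\gamma2,\qquad\nu=\half-\alpha_m,\qquad\varphi=\half-\alpha_f,\\
\eta=\nu-\varphi,\qquad\sigma=\tau+\varphi,\qquad\kappa=\tau\varphi .
\end{gather*}
The condition for second order is $\tau=\eta$. The Chung--Hulbert parameters with spectral radius at infinity $\rho_\infty\in[0,1]$ are
\begin{equation}\label{eq:CHpar}
\tau=\frac{1-\rho_\infty}{1+\rho_\infty},\qquad\varphi=\frac\tau2,\qquad\nu=\frac{3\tau}2,\qquad b=\frac{\tau^2}4 .
\end{equation}

\subsection{Stability, scaling and the contact work}

A scheme is \emph{stable} for a structure, a set of constraints and a step $h$ if $\sup_k\E_k<\infty$ for every discrete solution with $F=0$ and $G^\top q_0+d\ge0$. As in the analysis by amplification matrices, $a_0$ is arbitrary. A scheme is \emph{unconditionally stable} on a class of structures if it is stable for every structure of the class, all constraints and all $h>0$.

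We replace $(q,v,a,f,w)$ by $M^{1/2}(q/h,v,ha,hf,w)$, the matrices $K$ and $C$ by $h^2M^{-1/2}KM^{-1/2}$ and $hM^{-1/2}CM^{-1/2}$, and $(F,G,d)$ by $(hM^{-1/2}F,M^{-1/2}G,d/h)$. This leaves $\E$, $U$, $P$ and $\mathcal I_1$ unchanged and gives the same schemes with
\[
M=I,\qquad h=1 .
\]
These scaled variables are used unless $M$ or $h$ is displayed. Classical damping then means $KC=CK$.

\begin{lemma}\label{lem:contact}
The law \eqref{eq:law} implies
\begin{equation}\label{eq:work}
(\mu v)^\top w\le0,\qquad(1-\bar e)(\delta v)^\top w\le-4(\mu v)^\top w .
\end{equation}
Moreover, if the linear equations of a step reduce to $Av_{k+1}=L+GP_{k+1}$ with $A$ symmetric positive definite and $L$ known, then the step has exactly one solution $(v_{k+1},w_{k+1})$.
\end{lemma}

\begin{proof}
We have $(\mu v)^\top w=(\mu U)^\top P$ and $(\delta v)^\top w=(\delta U)^\top P$. If $P^\alpha_{k+1}>0$, then $U_k^\alpha\le0$, $\mu U^\alpha=\half(1-e^\alpha)U_k^\alpha$ and $\delta U^\alpha=-(1+e^\alpha)U^\alpha_k$. This gives \eqref{eq:work}, whose first inequality is that of \cite{Acary}. The equations of the step are the optimality conditions for the minimum of $\half v^\top Av-L^\top v$ on the polyhedron $\{v:(G^\top v)^\alpha+e^\alpha U_k^\alpha\ge0,\ \alpha\in\mathcal I_1\}$. This polyhedron contains $-v_k$, so the minimizer exists and is unique.
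\end{proof}

\section{Dissipation properties of the Moreau--Jean scheme}\label{sec:MJ}

In this section only, $\tau=\theta-\half$. For $\theta\ge1/2$ we define the algorithmic energy
\[
\HH=\half\|v\|^2_{M+\tau hC+\tau^2h^2K}+\half\|q-\tau hv\|_K^2 .
\]

\begin{proposition}\label{prop:MJ}
For $\theta\ge1/2$, each step of the Moreau--Jean scheme determines $(q_{k+1},v_{k+1})$ uniquely, and
\begin{gather}
\HH_{k+1}-\HH_k=h\,v_{k+1/2}^\top F_{k+\theta}-h\|v_{k+1/2}\|^2_{C+2\tau hK}+U_{k+1/2}^\top P_{k+1},\label{eq:MJbal}\\
\sqrt{\E_k}\le\sqrt{2\HH_k}\le\sqrt{2\HH_0}+h\sum_{j<k}\|F_{j+\theta}\|_{M^{-1}} .\label{eq:MJest}
\end{gather}
The scheme is unconditionally stable on the class of all structures if and only if $\theta\ge1/2$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:contact} applies with $A=I+\theta C+\theta^2K$. Put $x=q-\tau v$. Since $\delta q=\mu v+\tau\delta v$, we have $\delta x=\mu v$ and $q_{k+\theta}=\mu x+2\tau\mu v+\tau^2\delta v$. Hence \eqref{eq:MJ} reads
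\[
(I+\tau C+\tau^2K)\delta v+(C+2\tau K)\mu v+K\mu x=F_{k+\theta}+w .
\]
Multiplication by $\mu v=\delta x$ gives \eqref{eq:MJbal}. The second inequality in \eqref{eq:MJest} follows from \eqref{eq:work} and $\|v_{k+1/2}\|\le\half(\sqrt{2\HH_k}+\sqrt{2\HH_{k+1}})$. The first follows from $\|q\|_K^2\le2\|x\|_K^2+2\tau^2\|v\|_K^2$. If $\theta<1/2$, each step multiplies the energy of the free oscillator $n=1$, $K=1$, $C=0$ by $(1+(1-\theta)^2)/(1+\theta^2)>1$.
\end{proof}

\begin{remark}
The change of energy is needed. Take $n=G=1$, $K=C=d=0$, $q_0=0$, $v_0=-1$ and a constant load $F<0$. Then $v_1=e$ and
\[
\E_1-\E_0-v_{0+\theta}F=\half(e^2-1)+|F|\,(\theta(1+e)-1).
\]
This is positive for large $|F|$ if $\theta>1/(1+e)$. The upper bound on $\theta$ in \cite{Acary} is thus sharp for the inequality on $\E$, although it plays no role in stability.
\end{remark}

\section{Dissipation properties of the nonsmooth generalized-$\alpha$ scheme}\label{sec:alpha}

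Two conditions govern this section:
\begin{gather}
2\beta\ge\gamma\ge\half,\qquad\alpha_f\le\half,\qquad\gamma\ge\half+\alpha_f-\alpha_m,\tag{L}\label{L}\\
(\half-\alpha_m)(\gamma-\alpha_f)\ge(\gamma-\half)(\half-\alpha_f).\tag{D}\label{D}
\end{gather}
Condition \eqref{L} says that $\tau,b,\varphi\ge0$ and $\nu\le\sigma$. We shall see that it is the condition of linear stability without contact. Condition \eqref{D} says that $\sigma\nu\ge\kappa$. It follows from \eqref{L} when $\alpha_m\le\alpha_f$. In particular, the parameters \eqref{eq:CHpar} satisfy both conditions.

\subsection{A filter with a matrix time constant}

The scheme \eqref{eq:GA} is equivalent to
\begin{equation}\label{eq:op}
\delta v=(\mu+\tau\delta)a+w,\qquad\delta q=\mu v+b\,\delta a,\qquad(\mu+\nu\delta)a=(\mu+\varphi\delta)(F-Kq-Cv).
\end{equation}
Assume \eqref{L} and set
\begin{equation}\label{eq:BN}
x=q-ba,\qquad B=(I+bK)^{-1},\qquad N=B(\nu+b\varphi K)=\varphi+\eta B .
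\end{equation}
The eigenvalues of $N$ lie between $\nu$ and $\varphi$. Substituting $q=x+ba$ in \eqref{eq:op}, we obtain
\begin{equation}\label{eq:red}
\delta x=\mu v,\qquad(\mu+N\delta)a=(\mu+\varphi\delta)B(F-Kx-Cv).
\end{equation}
With a sequence $u$ we associate the sequences $u'$ and $\Phi u$ defined by
\begin{equation}\label{eq:filter}
(\mu+N\delta)u'=\delta u,\quad u_0'=0,\qquad\Phi u=u-(N-\varphi)u' .
\end{equation}
Direct substitution shows that
\begin{equation}\label{eq:Phi}
(\mu+N\delta)\Phi u=(\mu+\varphi\delta)u,\qquad(\mu+\tau\delta)\Phi u=\mu u+(\sigma-N)\mu u'+\kappa\,\delta u' .
\end{equation}
The equation $(\mu+N\delta)r=0$ means $r_{k+1}=Qr_k$ with $Q=(N+\half)^{-1}(N-\half)$. The matrix $Q$ equals $-I$ on $\ker N$ and is a strict contraction on $(\ker N)^\perp$.

With $\bar v=v-Nv'$, and with $\kappa/\sigma$ read as $0$ if $\sigma=0$, we define
\begin{align*}
\HH^K&=\half\|x\|^2_{BK}+\half\|x'\|^2_{(N(\sigma-N)+\kappa)BK},\\
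\D^K&=\|\mu x'\|^2_{(\sigma-N)BK}+\kappa\|\delta x'\|^2_{NBK},\\
\HH^C&=\half\|\bar v\|^2_{NBC}+\tfrac\sigma2\|\bar v+\tfrac\kappa\sigma v'\|^2_{BC}+\tfrac\kappa{2\sigma}\|v'\|^2_{(\sigma N-\kappa)BC},\\
\D^C&=\|\mu\bar v\|^2_{BC}+\|\mu v'\|^2_{(\sigma N-\kappa)BC}.
\end{align*}

\begin{lemma}\label{lem:id}
Assume \eqref{L}. Let $(B,N)$ be either the pair \eqref{eq:BN} or the pair $(I,\nu I)$, and let $x,v$ be sequences with $\delta x=\mu v$. Then $\HH^K,\D^K\ge0$ and
\begin{equation}\label{eq:idK}
(\mu v)^\top BK(\mu+\tau\delta)\Phi x=\delta\HH^K+\D^K .
\end{equation}
If in addition \eqref{D} holds and $C$ commutes with $B$ and $N$, then $\HH^C,\D^C\ge0$ and
\begin{equation}\label{eq:idC}
(\mu v)^\top BC(\mu+\tau\delta)\Phi v=\delta\HH^C+\D^C .
\end{equation}
\end{lemma}

\begin{proof}
Both $\nu$ and $\varphi$ belong to $[0,\sigma]$, so $0\le N\le\sigma$. Since $\sigma\varphi-\kappa=\varphi^2$, condition \eqref{D} gives $\sigma N\ge\kappa$. Each weight above is therefore a product of commuting positive semi-definite matrices, which gives the signs.

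We expand the left side of \eqref{eq:idK} by \eqref{eq:Phi} and use $\mu v=\delta x=\mu x'+N\delta x'$. It becomes
\[
(\delta x)^\top BK\mu x+(\mu x'+N\delta x')^\top BK\big((\sigma-N)\mu x'+\kappa\delta x'\big).
\]
The terms that are quadratic in $\mu x'$ or in $\delta x'$ form $\D^K$. By \eqref{eq:leibniz}, the others form $\delta\HH^K$.

Next, $\delta\bar v=\mu v'$ by \eqref{eq:filter}, and the left side of \eqref{eq:idC} equals
\[
(\mu\bar v+N\mu v')^\top BC(\mu\bar v+\sigma\mu v'+\kappa\delta v').
\]
By \eqref{eq:leibniz}, $(\mu\bar v)^\top BC\delta v'=\delta(\bar v^\top BCv')-\|\mu v'\|_{BC}^2$. The expression is therefore
\[
\D^C+\delta\Big(\half\|\bar v\|^2_{(\sigma+N)BC}+\kappa\,\bar v^\top BCv'+\tfrac\kappa2\|v'\|^2_{NBC}\Big).
\]
Completing the square shows that the bracket is $\HH^C$.
\end{proof}

\subsection{The discrete energy balance}

Let $r$ solve $(\mu+N\delta)r=0$ with $r_0=B(a_0-f_0)$. It vanishes for the usual initialization $a_0=f_0$. The algorithmic energy and the algorithmic load are
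\[
\HH=\half\|v\|^2+\HH^K+\HH^C,\qquad\widehat F=(\mu+\tau\delta)(B\Phi F+r).
\]
The sequence $\widehat F$ depends only on the load and on the initial values.

\begin{proposition}\label{prop:suff}
Assume \eqref{L}. Assume also that either $C=0$, or \eqref{D} holds and $b(KC-CK)=0$. Then each step of \eqref{eq:law}, \eqref{eq:GA} determines $(q_{k+1},v_{k+1},a_{k+1})$ uniquely. For every load,
\begin{gather}
\delta\HH-(\mu v)^\top\widehat F=-\D^K-\D^C+(\mu U)^\top P\le0,\label{eq:bal}\\
\|v_k\|\le\sqrt{2\HH_k}\le\sqrt{2\HH_0}+\sum_{j<k}\|\widehat F_j\| .\label{eq:est}
\end{gather}
Moreover, the scheme is stable for all constraints.
\end{proposition}

\begin{proof}
Put $\chi=(1-\alpha_f)/(1-\alpha_m)>0$ and $J=(I+\chi bK)^{-1}$. We insert $q_{k+1}=x_k+v_{k+1/2}+ba_{k+1}$ in \eqref{eq:GAa} and find
\begin{equation}\label{eq:step}
a_{k+1}=-\chi J(\half K+C)v_{k+1}+JR,\qquad Av_{k+1}=L+w_{k+1},
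\end{equation}
where
\begin{equation}\label{eq:ALR}
\begin{gathered}
A=I+\gamma\chi J(\half K+C),\qquad L=v_k+(1-\gamma)a_k+\gamma JR,\\
R=\frac{\alpha_ff_k-\alpha_ma_k}{1-\alpha_m}-\chi K(x_k+\half v_k)+\chi F_{k+1}.
\end{gathered}
\end{equation}
These formulas hold for any $C$. Under the present assumptions $J$ commutes with $C$, so $A$ is symmetric positive definite and Lemma~\ref{lem:contact} applies.

The matrices $K$ and $C$ commute with $B$ and $N$. Hence \eqref{eq:red} and \eqref{eq:Phi} give
\[
a=B\Phi F-BK\Phi x-BC\Phi v+r,
\]
because both sides solve the same recursion and agree at $k=0$. We multiply $\delta v=(\mu+\tau\delta)a+w$ by $\mu v$ and apply Lemmas~\ref{lem:contact} and~\ref{lem:id}. This proves \eqref{eq:bal}, and \eqref{eq:est} follows as in Proposition~\ref{prop:MJ}.

Now let $F=0$, and split $r=r^0+r^1$ along $\ker N$ and $(\ker N)^\perp$. The sequence $r^1$ decays geometrically. Since $\mu r^0=0$, we have $(\mu v)^\top(\mu+\tau\delta)r^0=\tau\delta(v^\top r^0)$. Summing \eqref{eq:bal} gives
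\[
\HH_k\le\HH_0+c\max_{j\le k}\|v_j\|
\]
with $c$ independent of $k$. Since $\|v_j\|^2\le2\HH_j$, the sequences $\HH$, $v$ and $\|x\|_K$ are bounded.

If $b=0$, then $q=x$ and the proof is complete. If $b>0$, it remains to bound $\|a\|_K$. The right side of the second equation in \eqref{eq:red} is bounded. If $(\nu,\varphi)\ne(0,0)$, then $N$ is positive definite on the range of $K$, so the component of $a$ in that range is bounded. If $\nu=\varphi=0$, then $\mu(a+BKx+BCv)=0$, and $a$ is again bounded.
\end{proof}

\subsection{Two mechanisms of energy growth}

When $b>0$, the damping enters \eqref{eq:red} through $BC$. If $K$ and $C$ do not commute, the symmetric part of this matrix can be indefinite. A contact can then hold the velocity in a direction in which the damping supplies energy.

Here is an example that can be checked by substitution in \eqref{eq:law} and \eqref{eq:GA}. Take $\rho_\infty=0$, so that $\alpha_m=-1$, $\alpha_f=0$, $\gamma=3/2$ and $\beta=1$. Let $M=I$, $h=1$, $F=0$ and
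\[
K=\begin{pmatrix}2&2\\2&2\end{pmatrix},\qquad C=\begin{pmatrix}1&16\\16&256\end{pmatrix},\qquad G=\begin{pmatrix}0\\1\end{pmatrix},\qquad d=12 .
\]
For every $e\in[0,1]$, the scheme has the solution
\[
q_k=2^k\begin{pmatrix}8\\-12\end{pmatrix},\quad v_k=2^k\begin{pmatrix}5\\0\end{pmatrix},\quad a_k=2^k\begin{pmatrix}2\\-48\end{pmatrix},\quad f_k=2^k\begin{pmatrix}3\\-72\end{pmatrix},\quad P_{k+1}=120\cdot2^k,
\]
and $\E_k=\frac{57}2\,4^k$. The next result shows that the growth is not caused by this choice of parameters or of $a_0$.

\begin{proposition}\label{prop:two}
Assume \eqref{L}, \eqref{D} and $2\beta>\gamma$, and let $\varrho>1$. There are a structure with $n=2$, one constraint with $d=0$, and initial values $q_0=0$, $\|v_0\|=1$, $a_0=f_0$ with the following property. For $F=0$ and every $e\in[0,1]$, the scheme has a unique solution, and $\|v_k\|\ge\varrho^k$ for all $k$.
\end{proposition}

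The proof is in Appendix~\ref{app:two}. The proposition covers the Newmark and HHT schemes. It does not contradict the inequalities of \cite{Acary}, but it shows that they do not imply bounded energy.

The second mechanism involves repeated elastic impacts. Assume \eqref{L} and $F=0$. On sequences proportional to $z^k$ we have $\delta=s\mu$, with $s=2(z-1)/(z+1)$. Let $|z|\ge1$, $z\ne\pm1$ and $u\in\CC^n$. By \eqref{eq:red}, the linear equations \eqref{eq:op} have the complex solution
\begin{equation}\label{eq:mode}
\begin{gathered}
v_k=z^ku,\qquad a_k=-(1+\varphi s)(I+sN)^{-1}B(K/s+C)v_k,\\
q_k=v_k/s+ba_k,\qquad w_{k+1}=\tfrac{z+1}2Z(s)v_k,
\end{gathered}
\end{equation}
where
\[
Z(s)=sI+(1+\tau s)(1+\varphi s)(I+sN)^{-1}B(K/s+C).
\]
We define the \emph{augmented structure} as two copies of the given structure together with a free particle in $\R^3$. Its matrices are $\diag(M,M,I_3)$, $\diag(C,C,0)$ and $\diag(K,K,0)$. Its damping is classical exactly when that of the given structure is classical.

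\begin{lemma}\label{lem:cone}
Assume \eqref{L}. Let $m\ge3$ be odd and $\omega_m=2\cot(\pi/2m)$. Suppose that $\re u^*Z(i\omega_m)u<0$ for some $u\in\CC^n$. Then there are $m$ constraints with $d=0$ and $e^\alpha=1$ for which the augmented structure has an unloaded discrete solution with exponentially growing kinetic energy. This solution satisfies $G^\top q_k>0$ for all $k$.
\end{lemma}

The proof is in Appendix~\ref{app:cone}.

\subsection{The exact regions of unconditional stability}

\begin{theorem}\label{thm:main}
The nonsmooth generalized-$\alpha$ scheme is unconditionally stable
\begin{enumerate}
\item[(i)] on undamped structures if and only if \eqref{L} holds;
\item[(ii)] on classically damped structures if and only if \eqref{L} and \eqref{D} hold;
\item[(iii)] on all structures if and only if \eqref{L} and \eqref{D} hold and $2\beta=\gamma$.
\end{enumerate}
In each case, it then satisfies the energy balance \eqref{eq:bal} for every load.
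\end{theorem}

\begin{proof}
Proposition~\ref{prop:suff} gives the sufficiency and the balance.

To see that \eqref{L} is necessary, take $n=1$, $C=0$, $K=\lambda>0$ and no constraint. Let
\[
p_\lambda(s)=s^2(1+\nu s)+\lambda(1+\varphi s)(1+\tau s+bs^2).
\]
We have $p_\lambda(2)=4(1+2\nu)+4\lambda\beta(1+2\varphi)>0$. Suppose that $p_\lambda$ has a root $s$ with $\re s>0$. Then $z=(2+s)/(2-s)$ satisfies $|z|>1$, and
\[
(q_k,v_k,a_k)=z^k\big(1+\tau s+bs^2,\ s(1+\tau s),\ s^2\big)
\]
solves \eqref{eq:op} with $w=0$. Here $q_0\ne0$, because $s^2(1+\nu s)\ne0$. The real or the imaginary part of this solution has unbounded energy.

Stability therefore places all roots of all $p_\lambda$ in $\re s\le0$. The roots of $(1+\varphi s)(1+\tau s+bs^2)$ are limits of roots of $p_\lambda$ as $\lambda\to\infty$, and so $\varphi,\tau,b\ge0$. As $\lambda\to0$, two roots are $\pm i\sqrt\lambda-\half(\sigma-\nu)\lambda+O(\lambda^{3/2})$, and so $\nu\le\sigma$. This proves \eqref{L}.

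Suppose now that \eqref{L} holds and \eqref{D} fails. For $n=1$, $K=0$ and $C=1$,
\[
\re Z(i\omega)=\frac{1+(\sigma\nu-\kappa)\omega^2}{1+\nu^2\omega^2}.
\]
This is negative at $\omega_m$ for large $m$. Lemma~\ref{lem:cone} gives a growing solution for a classically damped structure, which proves (ii). The remaining necessity in (iii) is Proposition~\ref{prop:two}.
\end{proof}

We add three comments.
\begin{enumerate}
\item Condition \eqref{L} is necessary even without contact. For undamped structures, contact therefore does not shrink the stability region. The restrictions $\alpha_m\le\alpha_f$ and $\gamma\le1-\alpha_m$ contained in \eqref{eq:old} are not needed.
\item The Chung--Hulbert scheme is unconditionally stable with classical damping for every $\rho_\infty\in[0,1]$. It is so with arbitrary damping only for $\rho_\infty=1$.
\item If $b=0$, the coefficient of $\lambda$ in $p_\lambda$ has degree at most two. One eigenvalue of the amplification matrix then tends to $-1$ as $\lambda\to\infty$. Hence no member of the family has a spectral radius at infinity less than one and is also unconditionally stable on all structures.
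\end{enumerate}

\subsection{The case of small time steps}

We now fix the structure and ask whether a small step removes the instability. We consider the parameters
\begin{equation}\label{eq:strict}
\eqref{L},\qquad\alpha_m\le\alpha_f<\half,\qquad2\beta>\gamma>\half .
\end{equation}
They include the Chung--Hulbert schemes with $\rho_\infty<1$, the usual HHT schemes with $0<\alpha_f\le1/3$, and the Newmark schemes with $2\beta>\gamma>1/2$.

\begin{theorem}\label{thm:step}
Assume \eqref{eq:strict}, and let $(M,C,K)$ be any structure.
\begin{enumerate}
\item[(i)] For each $e_0\in[0,1)$ there is $h_0>0$ such that the scheme is stable for all $h\le h_0$ and all constraints with $\bar e\le e_0$.
\item[(ii)] Let $h>0$ be arbitrary. The scheme is stable for the augmented structure under all constraints if and only if $CM^{-1}K=KM^{-1}C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is proved in Appendix~\ref{app:small}. In (ii), Proposition~\ref{prop:suff} gives the sufficiency. Suppose that $KC\ne CK$ in the scaled variables. Since $b\varphi>0$, the real matrix $S=N^{-1}BC=(\nu+b\varphi K)^{-1}C$ is not symmetric. Thus $\im u^*Su>0$ for some $u\in\CC^n$. As $\omega\to\infty$ we have $Z(i\omega)=i\omega(I+\kappa S)+O(1)$, with $\kappa>0$. Hence $\re u^*Z(i\omega)u\to-\infty$, and Lemma~\ref{lem:cone} applies for large $m$.
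\end{proof}

\subsection{The nonsmooth KH case}

\begin{proposition}\label{prop:KH}
The equivalences (i)--(iii) of Theorem~\ref{thm:main} hold for the KH scheme when \eqref{D} is replaced by
\begin{equation}\label{eq:DKH}
b=0\quad\text{or}\quad(\tau+\nu)\varphi\ge\tau\nu .
\end{equation}
\end{proposition}

\begin{proof}
The two schemes coincide when $C=0$ and $F=0$, which gives (i). In general, the second equation in \eqref{eq:red} becomes
\[
(\mu+N\delta)a=-(\mu+\varphi\delta)BKx+(\mu+\nu\delta)B(F-Cv).
\]
In the damping and load terms we keep $B$ and $N$, and replace $(\varphi,\sigma,\kappa)$ by $(\nu,\tau+\nu,\tau\nu)$. The computation of \eqref{eq:idC} is unchanged. The signs now require $(\tau+\nu)N\ge\tau\nu$. This holds for $N=\nu$, and hence it holds under \eqref{eq:DKH}. The stability proof of Proposition~\ref{prop:suff} then applies.

For the converse, the solutions \eqref{eq:mode} exist with $(1+\varphi s)C$ replaced by $(1+\nu s)C$, so that
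\[
Z(s)=sI+(1+\tau s)(I+sN)^{-1}B\big((1+\varphi s)K/s+(1+\nu s)C\big).
\]
Lemma~\ref{lem:cone} remains true, since its proof uses only the continuity of these solutions in $s$. If \eqref{eq:DKH} fails, take $n=1$ and $K$ so large that $(\tau+\nu)N<\tau\nu$. The coefficient of $C$ in $\re Z(i\omega)$ is
\[
B\,\frac{1+((\tau+\nu)N-\tau\nu)\omega^2}{1+N^2\omega^2}.
\]
It is negative at some $\omega_m$, so the lemma applies for large $C$. This proves (ii).

Finally let $b>0$. Take $n=2$ and $K$ not diagonal. The matrix $T=(I+N)^{-1}B=(1+\nu+b(1+\varphi)K)^{-1}$ is not diagonal, so $p_1(Tp)_1<0$ for some $p\in\R^2$. With $C=c\,pp^\top$, there is $c>0$ such that $Z_{11}(1)=0$. Consider the solution with $z=3$, $s=1$ and $u=(1,0)^\top$. For one of the two normals $G=(0,\pm1)^\top$, it satisfies
\[
U_k=0,\qquad P_{k+1}=2\cdot3^k|Z_{21}(1)|,\qquad G^\top q_k=-3^k\,\frac{b\,|Z_{21}(1)|}{1+\tau}.
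\]
With $d=-G^\top q_0$, the contact belongs to $\mathcal I_1$ at every step and \eqref{eq:law} holds. Since $\|v_k\|=3^k$, this proves (iii).
\end{proof}

\section{A scheme that is stable for every damping matrix}\label{sec:fix}

In \eqref{eq:op}, the term $b\,\delta a$ ignores the acceleration caused by contact. We introduce this acceleration by
\begin{equation}\label{eq:ac}
\gamma a^c_{k+1}+(1-\gamma)a^c_k=w_{k+1}/h,\qquad a_0^c=0,
\end{equation}
and we replace \eqref{eq:GAq} by
\begin{equation}\label{eq:newq}
q_{k+1}=q_k+hv_k+h^2(\half-\beta)a_k+h^2\beta a_{k+1}+\tfrac h2w_{k+1}+h^2(\beta-\tfrac\gamma2)(a^c_{k+1}-a^c_k).
\end{equation}
The other equations and the law \eqref{eq:law} are kept. The total acceleration $\hat a=a+a^c$ then obeys the ordinary Newmark formulas, as it does in methods based on contact forces such as \cite{LC}. The complementarity condition, however, still bears on the impulse. Until the first contact, the corrected scheme is the generalized-$\alpha$ scheme. For $\gamma>1/2$, a bounded impulse contributes $O(h)$ to the new term, and this contribution decays geometrically.

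In this section, the filter \eqref{eq:filter} and the quantities $\HH$, $\D^K$, $\D^C$, $r$ and $\widehat F$ are formed with $(B,N)=(I,\nu I)$ and $x=q-b\hat a$. We also put $y=\hat a+(\tau-\nu)\hat a'$ and
\[
\widetilde\HH=\HH+\tfrac b2\|v-\eta y\|_K^2+\tfrac b2\eta\varphi\|y\|_K^2 .
\]

\begin{theorem}\label{thm:fix}
Assume \eqref{L} and $\alpha_m\le\alpha_f$. For every structure, all constraints and every load, each step of the corrected scheme determines the new state uniquely, and
\begin{equation}\label{eq:balfix}
\delta\widetilde\HH-(\mu v)^\top\widehat F=-\D^K-\D^C-b\eta\|\mu y\|_K^2+(\mu U)^\top P\le0 .
\end{equation}
The estimate \eqref{eq:est} holds with $\widetilde\HH$ in place of $\HH$. If $\gamma>1/2$ or $2\beta=\gamma$, the corrected scheme is unconditionally stable on all structures. This is the case for the Chung--Hulbert parameters with any $\rho_\infty\in[0,1]$.
\end{theorem}

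\begin{proof}
We have $\eta\ge0$, so \eqref{D} holds. The scheme gives $\delta v=(\mu+\tau\delta)\hat a$ and $\delta q=\mu v+b\,\delta\hat a$, whence $\delta x=\mu v$. Up to known terms, $q_{k+1}=(\beta/\gamma)v_{k+1}$ and $a_{k+1}=-\chi(Kq_{k+1}+Cv_{k+1})$. Thus Lemma~\ref{lem:contact} applies with $A=I+\chi\beta K+\chi\gamma C$.

From the last equation in \eqref{eq:op},
\[
a=\Phi F-K\Phi x-C\Phi v-bK\Phi\hat a+r .
\]
We multiply $\delta v=(\mu+\tau\delta)a+w$ by $\mu v$. Since $B$ and $N$ are scalar, Lemma~\ref{lem:id} handles the terms in $\Phi x$ and $\Phi v$ for every $C$. For the term in $\Phi\hat a$, the relation $\delta\hat a=(\mu+\nu\delta)\hat a'$ gives
\[
(\mu+\nu\delta)y=\delta v,\qquad\delta y=(\mu+\tau\delta)\hat a' .
\]
It follows that $(\mu+\tau\delta)\Phi\hat a=\delta(v-\eta y)=\mu y+\varphi\delta y$. Writing $\mu v=\mu(v-\eta y)+\eta\mu y$, we get
\[
(\mu v)^\top K(\mu+\tau\delta)\Phi\hat a=\half\delta\big(\|v-\eta y\|_K^2+\eta\varphi\|y\|_K^2\big)+\eta\|\mu y\|_K^2 .
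\]
This proves \eqref{eq:balfix} and the estimate.

For $F=0$, the argument of Proposition~\ref{prop:suff} bounds $v$ and $\|x\|_K$. If $b=0$, then $q=x$. If $\tau>0$, the recursion $(\mu+\tau\delta)\hat a=\delta v$ is strictly contracting and has a bounded right side, so $\hat a$ is bounded. In both cases $\|q\|_K$ is bounded.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{itemize}
\item With contact, the Moreau--Jean scheme is stable on the same range $\theta\ge1/2$ as without it.
\item The nonsmooth generalized-$\alpha$ scheme with the usual parameters keeps its unconditional stability when the damping is classical. For general damping it loses this property whenever $2\beta>\gamma$. The correction \eqref{eq:ac}--\eqref{eq:newq} restores it, at the cost of storing one more vector.
\item The dissipation inequalities use the contact law only through $U_{k+1/2}^\top P_{k+1}\le0$. They hold for any other law with this property, with or without friction.
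\item Some questions are not settled here. The threshold $h_0$ in Theorem~\ref{thm:step} is not optimized. The solutions of Lemma~\ref{lem:cone} use constraints that depend on $h$, and in general they have $a_0\ne f_0$. Nonlinear elasticity and the variants with a projection of the positions \cite{BAC,Capo} need a separate analysis.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:two}}\label{app:two}

We use \eqref{eq:step}--\eqref{eq:ALR} with $F=0$, so that $L$ and $R$ are linear functions of the state $X=(q,v,a)$. Let $\ee_1,\ee_2$ be the canonical basis of $\R^2$. Since $J^{-1}A=I+\chi\beta K+\chi\gamma C$, we always have $\det A>0$.

\paragraph{The structure.}
For small $\varepsilon>0$, take
\[
u=(2\varepsilon,\sqrt{1-4\varepsilon^2})^\top,\qquad p=(\varepsilon,1)^\top,\qquad K=\lambda uu^\top,\qquad C=c\,pp^\top .
\]
As $\lambda\to\infty$, we have $J\to I-uu^\top$ and $\chi JK\to uu^\top/b$. Thus $p_1(Jp)_1\to\varepsilon^2(1-2u^\top p)<0$. For large $\lambda$, the entry
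\[
A_{11}=1+\half\gamma\chi(JK)_{11}+c\,\gamma\chi\,p_1(Jp)_1
\]
is therefore positive on an interval $0\le c<c_*$ and vanishes at $c_*$. The number $c_*$ has a finite limit as $\lambda\to\infty$. At $c=c_*$ we have $A_{21}\ne0$, because $\det A>0$. We take $d=0$ and $G=\pm\ee_2$, with the sign of this value of $A_{21}$.

\paragraph{Two states at $c=c_*$.}
Let $\ell$ be the first component of $L$ at $c=c_*$. Define
\[
a_*=-\chi J(\half K+C)\ee_1=(\ee_1-A_{21}\ee_2)/\gamma,\qquad X_*=(\half\ee_1+ba_*,\ \ee_1,\ a_*).
\]
The position in $X_*$ has the gap $-b|A_{21}|/\gamma<0$. For this state, $x=\ee_1/2$ and $f=a_*/\chi$. With $\varpi=(1-\alpha_f)^{-1}-(1-\alpha_m)^{-1}$, we find $R=\varpi a_*-\chi K\ee_1$ and
\[
\ell(X_*)=\frac1\gamma+\gamma\varpi(Ja_*)_1-\gamma\chi(JK)_{11}.
\]
As $\lambda\to\infty$, we have $u^\top a_*\to-u_1/(2b)$, and so $(Ja_*)_1\to1/\gamma+u_1^2/(2b)$. The limit of $\ell(X_*)$ is thus $1/\gamma+\varpi+O(\varepsilon^2)$. By \eqref{D},
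\[
\frac1\gamma+\varpi=\frac{\frac14+\nu+\sigma\nu-\kappa}{\gamma(1-\alpha_f)(1-\alpha_m)}>0 .
\]
We fix $\varepsilon$ small, and then $\lambda$ large, so that $\ell(X_*)>0$.

The initial state is $X_0=(0,-\ee_1,C\ee_1)$, for which $a_0=f_0$. Here $R=(J^{-1}-\chi)C\ee_1+\half\chi K\ee_1$ and $L=(C-A+\gamma\chi JK)\ee_1$. At $c=c_*$ this gives $\ell(X_0)=C_{11}+\gamma\chi(JK)_{11}>0$.

\paragraph{An invariant cone.}
Choose $\Lambda$ such that $\|X\|<\Lambda\ell(X)$ for both $X=X_*$ and $X=X_0$ at $c=c_*$. Let
\[
\Gamma=\{X\ne0:\ G^\top v=0,\ G^\top q\le0,\ \|X\|\le\Lambda\ell(X)\}.
\]
Now let $c<c_*$ be close to $c_*$. Then $X_0\in\Gamma$. If $X_k\in\Gamma$, the contact belongs to $\mathcal I_1$. The scalar complementarity problem has exactly one solution, because $G^\top A^{-1}G=A_{11}/\det A>0$. Solving \eqref{eq:step} with $U_{k+1}=0$ gives $v_{k+1}=(L_1/A_{11})\ee_1$. As $c\uparrow c_*$, we thus have, uniformly for $X_k\in\Gamma$,
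\[
X_{k+1}=\frac{\ell(X_k)}{A_{11}}\big(X_*+o(1)\big),\qquad P_{k+1}=\frac{\ell(X_k)}{A_{11}}\big(|A_{21}|+o(1)\big).
\]
For $c$ close enough to $c_*$, the impulse is positive, so this is the solution of the step for every $e$. Moreover $X_{k+1}\in\Gamma$, and
\[
\ell(X_{k+1})\ge\frac{\ell(X_*)}{2A_{11}}\,\ell(X_k),\qquad\|v_{k+1}\|\ge\frac{\ell(X_k)}{2A_{11}} .
\]
Since $A_{11}\downarrow0$, induction gives $\|v_k\|\ge\varrho^k$ for all $k$ once $c$ is close enough to $c_*$. \qed

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}

We first construct a growing motion whose impulses do no work. We then take these impulses as the normals of the constraints.

Identify the configuration space of the augmented structure with $\CC^n\times\CC\times\R$. Its Euclidean product $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. Put $\varepsilon=\pi/(2m)$, $\psi=\pi-2\varepsilon$ and $z=\rho\exp(i\psi)$, with $\rho>1$ close to $1$. Since $m$ is odd, $\exp(i\psi)$ is a primitive $m$-th root of unity. As $\rho\downarrow1$, the number $s=2(z-1)/(z+1)$ tends to $i\omega_m$. We can write
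\[
(\exp(-i\psi)-1)\Big(1+\frac1{i\omega_m}\Big)=-2\cos\varepsilon\,\exp(i\varepsilon)\big(1-\tfrac i2\tan\varepsilon\big)=-\Lambda\exp(i\varepsilon'),
\]
where $\Lambda\ge2\cos\varepsilon$ and $0<\varepsilon'<\varepsilon$. Let $\zeta=(\Lambda\cos\varepsilon)^{1/2}$.

For $t>0$, formula \eqref{eq:mode}, applied to each of the three factors, gives a solution of \eqref{eq:op} with
\[
v_k=(z^ktu,\ z^k,\ \rho^k\zeta),\qquad w_{k+1}=\big(z^k\tfrac{z+1}2\,tZ(s)u,\ z^k(z-1),\ \rho^k(\rho-1)\zeta\big).
\]
The three components of $q_k$ are $z^k\,O(t)$, $z^k/s$ and $\rho^k\zeta(\rho+1)/(2(\rho-1))$. The work of the impulse is
\[
\langle v_{k+1/2},w_{k+1}\rangle=\rho^{2k}\Big(\tfrac14|z+1|^2\,t^2\re u^*Z(s)u+\half(\rho^2-1)(1+\zeta^2)\Big).
\]
By the hypothesis and continuity, we can choose $t=O(\sqrt{\rho-1})$ so that this work vanishes.

Take $d=0$, and let the columns of $G$ be $G_\alpha=\rho^{-\alpha}w_{\alpha+1}$ for $\alpha=0,\dots,m-1$. Then $w_{k+1}=\rho^kG_\alpha$ when $\alpha\equiv k\pmod m$. The quantities below depend only on $j=k-\alpha$ modulo $m$. As $\rho\downarrow1$,
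\begin{align*}
\rho^{-k}\langle G_\alpha,q_k\rangle&\to\zeta^2+\re\frac{(\exp(-i\psi)-1)\exp(ij\psi)}{i\omega_m}\ \ge\ 2\cos^2\varepsilon-\sin\varepsilon>0,\\
\rho^{-k}\langle G_\alpha,q_k+v_k\rangle&\to\Lambda\big(\cos\varepsilon-\cos(\varepsilon'+j\psi)\big),\\
\rho^{-k}\langle G_\alpha,v_k\rangle&\to\cos\psi-1<0\qquad\text{if }j\equiv0 .
\end{align*}
The second limit is negative for $j\equiv0$. For $j\not\equiv0$, the angle $j\psi$ is at distance at least $2\pi/m=4\varepsilon$ from $2\pi\mathbb Z$, so this limit is positive.

There are finitely many of these strict inequalities, so they all hold for some $\rho>1$. Then $G^\top q_k>0$, and $\mathcal I_1$ consists of the single index $\alpha\equiv k$. For this index, $P^\alpha_{k+1}=\rho^k>0$ and
\[
U^\alpha_{k+1}+U_k^\alpha=2\rho^{-k}\langle v_{k+1/2},w_{k+1}\rangle=0 .
\]
Thus \eqref{eq:law} holds with $e^\alpha=1$, and $\|v_k\|\ge\rho^k$. \qed

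\section{Proof of Theorem~\ref{thm:step}(i)}\label{app:small}

We work in the scaled variables, with $F=0$ and a physical step $h\le1$. Thus $K=h^2K_0$ and $C=hC_0$ for fixed matrices $K_0$ and $C_0$. By \eqref{eq:strict}, we have $\nu\ge\varphi>0$, $\kappa>0$ and $\sigma\nu>\kappa$. The symbol $\lesssim$ hides constants that depend only on the parameters, $K_0$, $C_0$ and $e_0$. The symbol $c_0$ denotes constants that may also depend on $h$ and on the solution, but not on $k$. We write $|u|_k^2=\sum_{j<k}\|u_j\|^2$.

Suppose that $(\mu+N\delta)y=(\mu+\varphi\delta)u$, with $N$ as in \eqref{eq:BN} or $N=\nu I$. The matrix $Q$ of this recursion is a strict contraction, uniformly in $h$. Hence
\begin{equation}\label{eq:gain}
|y|_k\lesssim|u|_k+c_0,\qquad\max_{j\le k}\|y_j\|\lesssim\max_{j\le k}\|u_j\|+c_0 .
\end{equation}
The pairs $(\mu y,\mu u)$ and $(\delta y,\delta u)$ satisfy the same recursion and the same bounds.

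\paragraph{A perturbed balance.}
We form $x'$, $\Phi x$, $\HH^K$ and $\D^K$ with the pair \eqref{eq:BN}. We form $v'$, $\Phi v$, $\HH^C$ and $\D^C$ with the pair $(I,\nu I)$. Both parts of Lemma~\ref{lem:id} then apply. From now on, $B$ and $N$ are those of \eqref{eq:BN}. Define $y$ and $\xi$ by
\[
a=-BK\Phi x-y,\qquad(\mu+N\delta)\xi=(\mu+\varphi\delta)\,bBC\Phi v,\quad\xi_0=0 .
\]
By \eqref{eq:red}, $(\mu+N\delta)y=(\mu+\varphi\delta)BCv$. Since $\mu+N\delta=B(\mu+\nu\delta)+bBK(\mu+\varphi\delta)$, we get
\[
(\mu+N\delta)C\Phi v=(\mu+N\delta)(y+K\xi).
\]
Therefore $y=C\Phi v-K\xi-r$ for a geometrically decaying sequence $r$. With $\HH=\half\|v\|^2+\HH^K+\HH^C$, Lemma~\ref{lem:id} and \eqref{eq:leibniz} give
\begin{equation}\label{eq:pert}
\begin{split}
\delta\HH+\D^K+\D^C-(\mu v)^\top w={}&(\mu v-\tau\delta v)^\top K\mu\xi+\tau\delta(v^\top K\xi)\\
&+(\mu v)^\top(\mu+\tau\delta)r .
\end{split}
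\end{equation}
Let $S_k$ be the sum of the nonnegative terms $\D^K+\D^C-(\mu v)^\top w$ over the steps $j<k$. Put $Y=Y_k=(S_k+\max_{j\le k}\HH_j)^{1/2}$.

\paragraph{Terms controlled by the dissipation.}
From $\mu v=\mu\bar v+\nu\mu v'$ and $\|Cu\|^2\lesssim h\|u\|_C^2$, we obtain
\begin{equation}\label{eq:e1}
|C\mu v|_k\lesssim h^{1/2}Y .
\end{equation}
Next, $\sigma-N=\sigma-\nu+\eta bBK$, where either $\sigma>\nu$ or $\eta=\tau>0$. Hence $\sigma-N\gtrsim h^2$ on the range of $K$. Since $\mu v=\mu x'+N\delta x'$, each of the sequences $u=\mu x'$, $u=\delta x'$ and $u=\mu v$ satisfies
\begin{equation}\label{eq:e2}
|K^{1/2}u|_k\lesssim h^{-1}Y,\qquad|Ku|_k\lesssim Y .
\end{equation}

\paragraph{The velocity increments.}
By \eqref{eq:op} and \eqref{eq:Phi}, $\delta v=w-BK\mu x-V$, where
\[
V=BK\big((\sigma-N)\mu x'+\kappa\delta x'\big)+(\mu+\tau\delta)y .
\]
The bounds \eqref{eq:gain}, \eqref{eq:e1} and \eqref{eq:e2} give $|V|_k\lesssim Y+h|\delta v|_k+c_0$. Multiplying by $\delta v$ and using \eqref{eq:leibniz}, we find
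\[
\|\delta v\|^2=(\delta v)^\top w+\|\mu v\|_{BK}^2-\delta(v^\top BKx)-(\delta v)^\top V .
\]
By \eqref{eq:work}, the sum of the terms $(\delta v)^\top w$ is at most $4S_k/(1-e_0)$. This is the only place where $e_0<1$ is used. We also have $|v_k^\top BKx_k|\lesssim Y^2$. Summation gives
\[
|\delta v|_k^2\lesssim h^{-2}Y^2+|\delta v|_k\big(Y+h|\delta v|_k+c_0\big)+c_0 .
\]
For small $h$ it follows that $|\delta v|_k\lesssim h^{-1}Y+c_0$, and so
\begin{equation}\label{eq:e3}
|K\delta v|_k\lesssim Y+c_0 .
\end{equation}

\paragraph{End of the proof.}
We apply \eqref{eq:gain} first to $C\Phi v$ and then to $\xi$. With \eqref{eq:e1}, this gives
\[
|\mu\xi|_k\lesssim h^{1/2}Y+c_0,\qquad\|\xi_k\|\lesssim hY+c_0 .
\]
We now sum \eqref{eq:pert} and use \eqref{eq:e2}, \eqref{eq:e3} and the decay of $r$. The result is
\[
\HH_k+S_k\lesssim h^{1/2}Y_k^2+c_0(1+Y_k).
\]
Since $Y_k$ is nondecreasing, the same bound holds for $Y_k^2$. For $h$ below a threshold that depends only on the parameters, $K_0$, $C_0$ and $e_0$, the first term on the right is absorbed, and $Y_k$ is bounded. Then $v$ and $\|x\|_K$ are bounded. So is $a$, by \eqref{eq:red} and \eqref{eq:gain}. Hence $\E_k$ is bounded. \qed

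\end{document}
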